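\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ea}{\mathbf{e}_\alpha}

\title{On exponential functionals and undershoots of subordinators:
an elementary proof of the infinite divisibility criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alili, Jedidi and Rivero characterized the subordinators whose exponential
functional $I$ has an infinitely divisible logarithm, in terms of undershoots,
of the L\'evy measure and of the harmonic potential measure. We give a short
proof of their whole theorem, including the parts they quote from Berg and from
Hirsch and Yor. In one direction, $\log I$ is a limit of shifted sums of
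independent undershoots, with the sign reversed. In the other, we use the fact
that even cumulants of infinitely divisible laws are nonnegative. Neither a
Bohr--Mollerup theorem nor the L\'evy--Khintchine formula on the line is needed.
\end{abstract}

\section{Introduction and main results}

Consider a subordinator $\xi$ started from $0$, which may be killed by being
sent to $+\infty$. With the convention $e^{-\infty}=0$, we have
$\E[e^{-\lambda\xi_t}]=e^{-t\phi(\lambda)}$ for $\lambda>0$, where
\begin{equation}\label{LK}
\phi(\lambda)=q+a\lambda+\int_{(0,\infty)}(1-e^{-\lambda x})\,\Pi(dx).
\end{equation}
The killing rate $q\ge0$, the drift $a\ge0$ and the L\'evy measure $\Pi$ are
arbitrary, except that $\phi\not\equiv0$. This note concerns the exponential
functional
\[
I:=\int_0^\infty e^{-\xi_t}\,dt
\]
and the question of when $\log I$ is infinitely divisible (i.d.). After work of
Urbanik \cite{U}, Berg \cite{B} and Hirsch and Yor \cite{HY}, the answer was
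given in the form of six equivalent conditions by Alili, Jedidi and Rivero
\cite[Theorem 1]{AJR}. Our aim is a simpler proof of that theorem.

We need some notation and two known identities. Put
\[
\phi^*(\lambda):=\frac{\lambda}{\phi(\lambda)},\qquad
f(\lambda):=(\log\phi^*)'(\lambda)
=\frac1\lambda-\frac{\phi'(\lambda)}{\phi(\lambda)},\qquad\lambda>0,
\]
and $\overline\Pi(x):=q+\Pi(x,\infty)$. For a level $t>0$, set
$L_t:=\inf\{s>0:\xi_s>t\}$ and $G_t:=\xi_{L_t-}$. Let $\ea$ be exponential with
rate $\alpha>0$ and independent of $\xi$. The \emph{undershoot} at this level is
$U_\alpha:=\ea-G_{\ea}$.

\begin{lemma}\label{under}
For $\alpha>0$ and $\lambda\ge0$,
\begin{equation}\label{LU}
\E[e^{-\lambda U_\alpha}]=\frac{\phi^*(\alpha)}{\phi^*(\alpha+\lambda)},
\end{equation}
and the law of $U_\alpha$ is
\[
\mu_\alpha(dx):=\frac{\alpha}{\phi(\alpha)}
\Big(a\,\delta_0(dx)+e^{-\alpha x}\,\overline\Pi(x)\mathbf 1_{\{x>0\}}\,dx\Big).
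\]
\end{lemma}

The second identity involves the \emph{harmonic potential measure}
\[
H(dx):=\int_0^\infty\Prob(\xi_t\in dx)\,\frac{dt}{t},\qquad 0<x<\infty.
\]

\begin{lemma}\label{harm}
For $\lambda>0$, we have
$\int_{(0,\infty)}e^{-\lambda x}\,xH(dx)=\phi'(\lambda)/\phi(\lambda)$.
\end{lemma}

Both lemmas appear in \cite{AJR}, and both are proved below. We can now state
the theorem.

\begin{teo}[Alili, Jedidi and Rivero]\label{main}
Each of the following conditions implies all the others:
\begin{itemize}
\item[(i)] $U_\alpha$ is i.d.\ for some $\alpha>0$ (equivalently, for every
$\alpha>0$);
\item[(ii)] $\mu_\alpha$ is i.d.\ for some $\alpha>0$ (equivalently, for every
$\alpha>0$);
\item[(iii)] $\log I$ is i.d.;
\item[(iv)] $f$ is completely monotone (c.m.) on $(0,\infty)$;
\item[(v)] $xH(dx)\le dx$ as measures on $(0,\infty)$;
\item[(vi)] $H(dx)=\rho(x)\,dx/x$ for a measurable function
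$\rho:(0,\infty)\to[0,1]$.
\end{itemize}
\end{teo}

The difficulty is to connect (iii) with the other conditions. We do this through
the following approximation, which holds whether or not the conditions are
satisfied.

\begin{prop}\label{limit}
Let $U^{(1)},U^{(2)},\dots$ be independent, with $U^{(k)}$ distributed as $U_k$.
Then
\[
J_n:=\phi^*(n)\exp\{-U^{(1)}-\dots-U^{(n)}\}\longrightarrow I
\quad\text{in law, as }n\to\infty.
\]
Moreover,
\begin{equation}\label{rec}
\E[I^{s+1}]=\phi^*(s+1)\,\E[I^s]<\infty,\qquad s\ge0.
\end{equation}
\end{prop}

Let us compare with the existing proof. In \cite{AJR}, condition (iii) is
handled by quoting \cite[Theorem 1.9]{B} and \cite[Theorem 3.3]{HY}. The
shortest complete argument known to us is that of \cite{HY}, written for $q=0$;
for the contents of \cite{B,U} we rely on the accounts in \cite{AJR,HY}. Hirsch
and Yor start from \eqref{rec} and from the remainder variable $R$ of Bertoin
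and Yor \cite{BY}, for which the independent product $IR$ is exponential. They
prove a uniqueness theorem of Bohr--Mollerup type and deduce an integral formula
for $\log\E[R^s]$. They subtract it from the classical integral formula for
$\log\Gamma(s+1)$ and pass to imaginary $s$. The criterion then follows from
uniqueness in the L\'evy--Khintchine formula, applied to a signed measure. In
addition, \cite{AJR} derives Lemma~\ref{under} from the law of $G_t$ at a fixed
level, which involves the formula for the creeping probability.

Of these ingredients we keep only \eqref{rec}. Lemma~\ref{under} reduces to a
geometric series, and Proposition~\ref{limit} to a telescoping product. The
proposition makes (i)$\Rightarrow$(iii) immediate. For the converse, we read the
signs of the derivatives of $f$ from the convolution roots of $\log I$. Thus no
integral representation of the law of $\log I$ is ever constructed.

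Several of the ideas have precedents. The integer moments of $I$ and the relation
\eqref{rec} are due to Carmona, Petit and Yor \cite{CPY}. On the level of
moments, Proposition~\ref{limit} corresponds to the limit formula
\cite[Theorem 2.4]{HY}, and it is close to the passage from Hausdorff to
Stieltjes moment sequences of Berg and Dur\'an \cite{BD}. Its analogue for $R$
is \cite[Theorem 3]{AJR}, and Example 1 of that paper points out the version for
$I$ when $\phi^*$ is a Bernstein function. Logarithmic differentiation of the
moment recursion is used for $R$ in the first proof of \cite[Theorem 3.1]{HY}.
The nonnegativity of even cumulants of i.d.\ laws and the convexity argument
that we combine it with are classical. The contribution of this note is to
obtain the whole of Theorem~\ref{main} from these elementary facts.

Section~\ref{proofs} contains the complete proof. The last two sections are
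complements: Section~\ref{further} recovers the product and series
representations of \cite{AJR} by the same computation, and
Section~\ref{examples} treats two examples.

\section{Preliminaries and proofs}\label{proofs}

\subsection{Preliminaries}

We use four textbook facts.
\begin{itemize}
\item[(F1)] A function on $(0,\infty)$ is c.m.\ if and only if it is the Laplace
transform of a nonnegative measure on $[0,\infty)$, and this measure is unique
\cite[XIII.1 and XIII.4]{F}.
\item[(F2)] A probability law on $[0,\infty)$ with Laplace transform $e^{-\psi}$
is i.d.\ if and only if $\psi'$ is c.m.\ on $(0,\infty)$ \cite[XIII.7]{F}.
\item[(F3)] Translations, reflections, convolutions and weak limits of i.d.\
probability laws on $\mathbb R$ are i.d.\ \cite[XVII.1]{F}.
\item[(F4)] If $\E[e^{\varepsilon|Y|}]<\infty$ for some $\varepsilon>0$, and
$\E[Y_n^m]\to\E[Y^m]$ for every integer $m\ge1$, then $Y_n\to Y$ in law
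\cite[Theorems 30.1 and 30.2]{Bi}.
\end{itemize}

Fubini's theorem turns \eqref{LK} into
\begin{equation}\label{tail}
\frac1{\phi^*(\lambda)}=a+\int_0^\infty e^{-\lambda x}\,\overline\Pi(x)\,dx.
\end{equation}
Hence $\phi^*$ is nondecreasing, as is $\phi$. It follows that
\begin{equation}\label{bounds}
f(\lambda)\le\frac1\lambda\qquad\text{and}\qquad
1\le\frac{\phi^*(\lambda+c)}{\phi^*(\lambda)}\le1+\frac c\lambda,
\qquad\lambda>0,\ c\ge0.
\end{equation}

We also recall the computation of the integer moments of $I$. Ordering the
variables of integration and using the independence of increments, we get, with
$t_0=0$,
\begin{equation}\label{mom}
\E[I^m]=m!\int_{0<t_1<\dots<t_m}\prod_{j=1}^m
e^{-(t_j-t_{j-1})\phi(m-j+1)}\,dt_1\cdots dt_m=\prod_{j=1}^m\phi^*(j).
\end{equation}
This is at most $m!/\phi(1)^m$, so $\E[e^{\varepsilon I}]<\infty$ for
$\varepsilon<\phi(1)$. Also $I>0$, because $\xi$ is right-continuous at $0$.

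\subsection{Proof of Lemmas \ref{under} and \ref{harm}}

\begin{proof}[Proof of Lemma \ref{under}]
For $h>0$, consider the random walk $S_k:=\xi_{kh}$, which increases to $\infty$
almost surely. Put $G^h_t:=S_k$ when $S_k\le t<S_{k+1}$. Splitting according to
the interval that contains $\ea$ gives a geometric series:
\begin{align}
\E\big[e^{-\lambda(\ea-G^h_{\ea})}\big]
&=\sum_{k\ge0}\E\Big[\alpha e^{-\alpha S_k}
\int_0^{S_{k+1}-S_k}e^{-(\alpha+\lambda)x}\,dx\,;\ S_k<\infty\Big]\notag\\
&=\frac{\alpha}{\alpha+\lambda}\cdot
\frac{1-e^{-h\phi(\alpha+\lambda)}}{1-e^{-h\phi(\alpha)}}.\label{geom}
\end{align}
If $S_k\le t<S_{k+1}$, then $L_t-h\le kh\le L_t$, and $kh=L_t$ forces
$\xi_{L_t}=t$. So $G^h_t\to\xi_{L_t-}=G_t$ as $h\downarrow0$, unless $t$ is one
of the countably many points at which a jump of $\xi$ lands. Almost surely $\ea$
is not such a point. Bounded convergence in \eqref{geom} now gives \eqref{LU}.
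By \eqref{tail}, the right-hand side of \eqref{LU} is the Laplace transform of
$\mu_\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{harm}]
Differentiating $\E[e^{-\lambda\xi_t}]=e^{-t\phi(\lambda)}$ in $\lambda$ gives
$\E[\xi_te^{-\lambda\xi_t};\xi_t<\infty]=t\phi'(\lambda)e^{-t\phi(\lambda)}$.
Integrate this against $dt/t$.
\end{proof}

\subsection{Proof of Proposition \ref{limit}}

Let $s\ge0$. By \eqref{LU},
\[
\E[J_n^s]=\phi^*(n)^s\prod_{k=1}^n\frac{\phi^*(k)}{\phi^*(k+s)}.
\]
The ratio of the values at $s+1$ and $s$ telescopes, and \eqref{bounds} gives
\begin{equation}\label{ratio}
\frac{\E[J_n^{s+1}]}{\E[J_n^s]}
=\phi^*(s+1)\,\frac{\phi^*(n)}{\phi^*(n+s+1)}
\xrightarrow[n\to\infty]{}\phi^*(s+1).
\end{equation}
Multiplying over $s=0,\dots,m-1$ and comparing with \eqref{mom}, we find that
$\E[J_n^m]\to\E[I^m]$ for every integer $m\ge1$. By (F4), $J_n\to I$ in law.
Since each integer moment of $J_n$ is bounded in $n$, the sequence $(J_n^s)$ is
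uniformly integrable for each real $s\ge0$. Hence $\E[J_n^s]\to\E[I^s]$, and
\eqref{ratio} yields \eqref{rec}.\qed

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: the conditions other than} (iii). For $\alpha\ge0$, let
$(C_\alpha)$ be the statement that $f$ is c.m.\ on $(\alpha,\infty)$. By
Lemma~\ref{harm},
\[
f(\alpha+\lambda)=\int_{(0,\infty)}e^{-\lambda x}e^{-\alpha x}
\big(dx-xH(dx)\big),\qquad\lambda>0.
\]
So (v) implies $(C_\alpha)$. Conversely, under $(C_\alpha)$, (F1) provides a
measure $\nu\ge0$ with Laplace transform $f(\alpha+\cdot)$. Uniqueness gives
$e^{-\alpha x}dx=\nu(dx)+e^{-\alpha x}xH(dx)$, whence (v). Thus every
$(C_\alpha)$ is equivalent to (v).

Now $(C_0)$ is (iv). For $\alpha>0$, Lemma~\ref{under} and (F2) show that
$(C_\alpha)$ holds exactly when $U_\alpha$, whose law is $\mu_\alpha$, is i.d.
Finally, (v) and (vi) are equivalent by the Radon--Nikodym theorem. This proves
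the equivalence of (i), (ii), (iv), (v) and (vi), with either quantifier in (i)
and (ii).

\medskip\noindent
\emph{Step 2:} (i) \emph{implies} (iii). If every $U_k$ is i.d., then so is
$\log J_n=\log\phi^*(n)-U^{(1)}-\dots-U^{(n)}$. Since $0<I<\infty$,
Proposition~\ref{limit} shows that $\log J_n\to\log I$ in law. By (F3), $\log I$
is i.d.

\medskip\noindent
\emph{Step 3:} (iii) \emph{implies} $(C_1)$. The function $K(s):=\log\E[I^s]$ is
finite and smooth on $(0,\infty)$. Under (iii), $\log I$ is distributed as the
sum of $n$ independent copies of some $X_n$, so that $\E[e^{sX_n}]=e^{K(s)/n}$.
A moment generating function may be differentiated under the expectation on any
open interval where it is finite. Hence, for $j\ge1$ and $s>0$,
\[
0\le n\,\E\big[X_n^{2j}e^{sX_n}\big]
=n\,\frac{d^{2j}}{ds^{2j}}\,e^{K(s)/n}=K^{(2j)}(s)+O(1/n),
\]
and so $K^{(2j)}\ge0$. By \eqref{rec}, $\log\phi^*(s+1)=K(s+1)-K(s)$.
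Differentiating $2j+1$ times, we obtain
\[
f^{(2j)}(s+1)=\int_s^{s+1}K^{(2j+2)}(u)\,du\ge0,\qquad j\ge0,\ s>0.
\]
Thus all even derivatives of $f$ are nonnegative on $(1,\infty)$, and
consequently all of them are convex there.

It remains to treat the odd derivatives. A convex function on $(1,\infty)$
either is nonincreasing or tends to $+\infty$ at infinity. Since
$f(\lambda)\le1/\lambda$, we get $f'\le0$. If $f^{(2j-1)}\le0$, then its
derivative $f^{(2j)}$ cannot tend to $+\infty$, and therefore $f^{(2j+1)}\le0$.
By induction $(C_1)$ holds, and Step~1 completes the proof.\qed

\section{Further properties of the approximation}\label{further}

The telescoping argument also gives the moment formulas of
\cite[Theorem 2(1)]{AJR} and the centred series of \cite[Theorem 3]{AJR}. Let
$(g,Z_\alpha)$ stand for either $(\phi^*,U_\alpha)$ or $(\phi,G_{\ea})$, and let
$Z^{(k)}$, $k\ge1$, be independent with $Z^{(k)}$ distributed as $Z_k$.

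\begin{prop}
The limit $\gamma_g:=\lim_n\big(\sum_{k\le n}g'(k)/g(k)-\log g(n)\big)$ is
finite, the series
\[
W_g:=-\gamma_g+\sum_{k\ge1}\big(\E[Z^{(k)}]-Z^{(k)}\big)
\]
converges almost surely, and
\begin{equation}\label{prod}
\E[e^{sW_g}]=e^{-\gamma_gs}\prod_{k\ge1}\frac{g(k)}{g(k+s)}\,e^{sg'(k)/g(k)},
\qquad s>-1.
\end{equation}
The variable $e^{W_{\phi^*}}$ has the law of $I$. The variable $R:=e^{W_\phi}$
has moments $\phi(1)\cdots\phi(m)$, and if it is taken independent of $I$, then
$IR$ is standard exponential.
\end{prop}

\begin{proof}
Formula \eqref{geom} holds for all $\lambda>-\alpha$, and the same splitting
gives
\[
\E[e^{-\lambda G^h_{\ea}}]
=\frac{1-e^{-h\phi(\alpha)}}{1-e^{-h\phi(\alpha+\lambda)}}.
\]
Let $h\downarrow0$, with $\max(1,e^{-\lambda\ea})$ as dominating variable. In
both cases we find $\E[e^{-\lambda Z_\alpha}]=g(\alpha)/g(\alpha+\lambda)$ for
$\lambda>-\alpha$. Since $0\le Z_\alpha\le\ea$,
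\[
(\log g)'(\alpha)=\E[Z_\alpha]\in[0,1/\alpha],\qquad
-(\log g)''(\alpha)=\operatorname{Var}Z_\alpha\in[0,2/\alpha^2].
\]
So $g'/g$ is nonnegative and nonincreasing, and comparison of the sum with the
integral shows that $\gamma_g$ exists and is finite. The series converges
because the variances are summable. Therefore
$J^g_n:=g(n)\exp\{-Z^{(1)}-\dots-Z^{(n)}\}\to e^{W_g}$ almost surely.

Relation \eqref{ratio} holds for $J_n^g$ and every $s>-1$, with $g$ in place of
$\phi^*$. It shows that $\E[(J_n^g)^m]\to g(1)\cdots g(m)$. Hence
$\E[(J_n^g)^s]$ is bounded in $n$ for each $s\ge0$ and, by \eqref{ratio} again,
for each $s>-1$. Uniform integrability gives $\E[(J_n^g)^s]\to\E[e^{sW_g}]$,
which is \eqref{prod}. The remaining claims follow by comparing integer moments,
since $\phi(j)\phi^*(j)=j$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Take $\phi\equiv1$, so that $\xi$ stays at $0$ until it is killed at rate $1$.
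Then $I$ is standard exponential and $U_k=\mathbf e_k$. The sum
$U^{(1)}+\dots+U^{(n)}$ has the law of the maximum of $n$ independent standard
exponential variables. Proposition~\ref{limit} thus reduces to the familiar fact
that $n$ times the minimum of $n$ independent uniform variables on $(0,1)$ is
asymptotically exponential. Step~2 becomes the usual proof that the Gumbel law
is i.d.
\end{example}

\begin{example}
Take $q=0$, $a=1$ and $\Pi(dx)=e^{-x}dx$. Then
\[
\phi^*(\lambda)=\frac{\lambda+1}{\lambda+2},\qquad
f(\lambda)=\int_0^\infty e^{-\lambda x}(e^{-x}-e^{-2x})\,dx,
\]
so the conditions of Theorem~\ref{main} hold, with $\rho(x)=1-e^{-x}+e^{-2x}$.
As a check, \eqref{mom} gives $\E[I^m]=2/(m+2)$, so $-\log I$ is exponential
with rate $2$. A positive drift together with jumps is therefore compatible with
(iii), contrary to Corollary~2 in the arXiv version of \cite{AJR}. The argument
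given there bounds $\rho(x)$ from below only by the probability that $\xi$ hits
$x$, and not by $1$. This has no bearing on Theorem~\ref{main}.
\end{example}

\end{document}
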